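# The generalised Weinstein conjectures for $k$-contact manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-contact structure has $k$ commuting Reeb vector fields, whose orbits are products $\mathbb T^l\times\mathbb R^{k-l}$. Finamore proposed two extensions of the Weinstein conjecture to closed $k$-contact manifolds in which every $\mathrm d\eta^\alpha$ is symplectic on the contact distribution. The strong conjecture asks for an orbit with $l=k$, and the weak one for an orbit with $l\geq1$.

We disprove the strong conjecture for every $k\geq2$ and every even codimension. In our examples all orbits have $l\leq 1$, and some of the examples are simply connected.

We prove the weak conjecture in codimension two, for every $k$. This follows from an extension to $\mathbb R^k$-actions of the theorem of Hutchings and Taubes on stable Hamiltonian structures. In particular, a closed connected orientable $k$-contact manifold of dimension $k+2$ whose Reeb orbits are all planes is a homotopy torus.

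**Keywords:** $k$-contact structure, Reeb foliation, Weinstein conjecture, conserved quantity, stable coisotropic submanifold

**MSC2020:** 53D10; 37C27, 37C85, 53C12

## Introduction

### $k$-contact geometry

The $k$-contact formalism was created to describe field theories with dissipation [10, 16]. It replaces a contact form by $k$ one-forms whose differentials are only required to be *jointly* nondegenerate. We use the framework developed in [16], with its Reeb vector fields and adapted coordinates, for a global problem that is not considered there. Three features of that theory have parallels in our arguments.

- New structures are built by adding action variables, and a symmetry $Y$ provides the distinguished function $i(Y)\eta$. Our counterexamples have a similar form.
- The quotient of two quantities obeying the same transformation law is conserved. Similarly, quotients of the forms $\mathrm d\eta^\alpha$ produce first integrals of the Reeb foliation.
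- Joint nondegeneracy survives linear changes of the forms. So, in dimension $k+2$, where those first integrals are constant we may take $k-1$ of the forms to be closed.

### The generalised Weinstein conjectures

The Weinstein conjecture states that the Reeb vector field of a closed contact manifold has a closed orbit. Taubes proved it in dimension three [17]. Hutchings and Taubes extended it to stable Hamiltonian structures on three-manifolds other than torus bundles over the circle [12]; see [3, 15] for further results on that case.

Almeida [1] studied the $k$-contact structures for which every $\mathrm d\eta^\alpha$ is symplectic on the contact distribution. For these, on a closed manifold, Finamore [7] posed two conjectures.

- **Strong conjecture.** Some Reeb leaf is a torus $\mathbb T^k$.
- **Weak conjecture.** Some Reeb leaf is $\mathbb T^l\times\mathbb R^{k-l}$ with $l\geq1$.

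He established the strong conjecture for Riemannian and Anosov foliations, and treated quasiconformal ones in [8]. He also showed that for *uniform* structures, where all the $\mathrm d\eta^\alpha$ coincide, the weak conjecture is equivalent to the classical one.

In the wider class of all $k$-contact structures, de Lucas, Rivas and Sobczak [6] found a closed $2$-contact four-manifold with no toral leaf. Our lowest-dimensional example should be compared with theirs, and we claim no priority for the mere existence of such a four-manifold.

### Goals of the paper

- To disprove the strong conjecture in every rank $k\geq2$ and every codimension $2n$, with examples in which no leaf has $l\geq2$ (Theorem 2.2).
- To determine the homotopy types of the closed $(k+2)$-manifolds carrying a stable structure whose leaves are all planes (Theorem 5.1).
- To deduce the weak conjecture in codimension two, without assuming uniformity (Corollary 5.2).

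We do not settle the weak conjecture in codimension at least four. There it contains the classical conjecture in dimension at least five.

### Structure of the paper

Section 1 collects the definitions and the results that we quote. Section 2 contains the counterexamples. Section 3 cuts a manifold of dimension $k+2$ along invariant tori, Section 4 analyses the pieces, and Section 5 reassembles them. Section 6 gives examples.

All manifolds, forms and maps are smooth, and $\mathbb T^m=\mathbb R^m/\mathbb Z^m$.

## 1. Survey on $k$-contact and stable structures

We first recall the structures involved and relate them in dimension $k+2$. We then state the results on low-dimensional dynamics that will be needed.

**Definition 1.1** ([10, 16]). A **$k$-contact structure** on $M$ is a family of pointwise independent one-forms $\eta=(\eta^1,\dots,\eta^k)$ such that
$$\mathrm TM=\mathcal D^{\rm C}\oplus\mathcal D^{\rm R},\qquad \mathcal D^{\rm C}=\bigcap_\alpha\ker\eta^\alpha,\qquad \mathcal D^{\rm R}=\bigcap_\alpha\ker\mathrm d\eta^\alpha .$$
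It is **of symplectic type** if every $\mathrm d\eta^\alpha$ is nondegenerate on $\mathcal D^{\rm C}\neq0$. It is **uniform** if, in addition, all the $\mathrm d\eta^\alpha$ are equal.

The structures of symplectic type are those considered in [1, 7]. The Reeb vector fields $\mathcal R_\alpha$ are the sections of $\mathcal D^{\rm R}$ with $i(\mathcal R_\alpha)\eta^\beta=\delta^\beta_\alpha$. They commute, and their orbits are called **leaves**.

**Remark 1.2.** Let $M$ be closed, and write $t\cdot\mathrm d\eta=\sum t_\alpha\mathrm d\eta^\alpha$. The set of $t\in\mathbb R^k$ for which this form is everywhere nondegenerate on $\mathcal D^{\rm C}$ is open. If it is nonempty, it contains a basis. A constant linear change of the $\eta^\alpha$ then gives a structure of symplectic type with the same leaves.

**Definition 1.3.** A **stable structure** on a manifold of dimension $k+2$ is a pair $(\omega,\eta)$, where $\omega$ is a closed two-form and
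$$\omega\wedge\eta^1\wedge\dots\wedge\eta^k\neq0,\qquad \mathrm d\eta^\alpha=f^\alpha\omega$$
for some map $f=(f^\alpha)\colon M\to\mathbb R^k$. We orient $M$ by this volume form.

This is the structure of a stable coisotropic submanifold [2, 11] whose characteristic foliation has codimension two. The sections $\mathcal R_\alpha$ of $\ker\omega$ dual to the $\eta^\alpha$ preserve $\omega$ and $\eta$, and they commute. Their orbits are the leaves of $\ker\omega$.

A function is **conserved** if it is constant on the leaves. Since $\mathrm df^\alpha\wedge\omega=0$, every $f^\alpha$ is conserved.

**Proposition 1.4.** *Let $\eta$ be a $k$-contact structure on an orientable manifold of dimension $k+2$. Then there is a stable structure $(\omega,\eta)$ with the same leaves, and its map $f$ vanishes nowhere.*

*Proof.* In adapted coordinates $(x^1,x^2,s^\alpha)$ [16] we have $\mathcal R_\alpha=\partial/\partial s^\alpha$ and $\mathrm d\eta^\alpha=F^\alpha(x)\,\mathrm dx^1\wedge\mathrm dx^2$. The vector $F=(F^\alpha)$ never vanishes, because $\mathcal D^{\rm R}$ has rank $k$. A change of oriented adapted coordinates multiplies all the $F^\alpha$ by the same positive factor. Hence $f=F/|F|$ and $\omega=|F|\,\mathrm dx^1\wedge\mathrm dx^2$ are globally defined, and $\omega$ is closed. $\square$

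We call a structure **aperiodic** if all its leaves are diffeomorphic to $\mathbb R^k$. The forms $\eta^\alpha$ are closed along the leaves. Thus, in an aperiodic structure, $\oint\eta^\alpha=0$ for every loop contained in a leaf.

**Theorem 1.5.** *Let $(Y,\lambda)$ be a closed connected contact three-manifold, oriented by $\lambda\wedge\mathrm d\lambda$.*

1. *(Taubes [17].) There is a closed Reeb orbit.*
2. *(Hutchings–Taubes [12, Theorem 1.2 and Section 4].) If all closed Reeb orbits are nondegenerate and elliptic, then $Y$ is a lens space, possibly $S^3$. Moreover there are exactly two simple closed orbits, and they are the cores of a genus one Heegaard splitting.*
3. *(Cristofaro-Gardiner–Hryniewicz–Hutchings–Liu [5, Theorem 1.5 and Section 4].) If there are exactly two simple closed orbits $\gamma_0,\gamma_1$, with periods $T_0,T_1$ and rational linking number $\operatorname{lk}(\gamma_0,\gamma_1)$, then*
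$$\int_Y\lambda\wedge\mathrm d\lambda=\frac{T_0T_1}{\operatorname{lk}(\gamma_0,\gamma_1)}.$$

We also use two classical facts. A homeomorphism of a compact polyhedron with nonzero Euler characteristic has a periodic point (Fuller [9]). An area-preserving diffeomorphism of the closed annulus, isotopic to the identity, has a periodic point if a lift has different translation numbers on the two boundary lines (Poincaré–Birkhoff).

## 2. Symmetries and the strong conjecture

In this section we enlarge a contact manifold with $k-1$ factors and couple each of them to a symmetry. The construction is a form of minimal coupling, as in Lerman's contact fibre bundles [14].

Let $(N,\lambda)$ be a closed contact manifold of dimension at least three, with Reeb vector field $\mathcal R$. Suppose that $\mathbb T^2$ acts freely on $N$ preserving $\lambda$. Choose $v_2,\dots,v_k\in\mathbb R^2$, let $V_j$ be the corresponding generators of the action, and put $\mu_j=i(V_j)\lambda$.

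For $j=2,\dots,k$, let $(B_j,\beta_j)$ be either the circle $(\mathbb T^1,\mathrm ds)$ or $S^3$ with its standard contact form. In both cases we normalise so that all orbits of the Reeb field $S_j$ have period one.

**Proposition 2.1.** *On $M=N\times B_2\times\dots\times B_k$, the forms*
$$\eta^1=\lambda-\sum_{j\geq2}\mu_j\beta_j,\qquad \eta^j=\beta_j\quad(j\geq2)$$
*define a $k$-contact structure, with $\mathcal R_1=\mathcal R$ and $\mathcal R_j=S_j+V_j$. After a constant linear change it is of symplectic type. If every $B_j$ is a circle, the change can be chosen to make it uniform.*

*Proof.* The fields $\mathcal R$ and $V_j$ commute and preserve $\lambda$. Hence they preserve every $\mu_l$, and $i(V_j)\mathrm d\lambda=-\mathrm d\mu_j$. We have
$$\mathrm d\eta^1=\mathrm d\lambda-\sum_j\mathrm d\mu_j\wedge\beta_j-\sum_j\mu_j\,\mathrm d\beta_j .$$
It follows that $i(\mathcal R)\mathrm d\eta^1=0$ and $i(S_j+V_j)\mathrm d\eta^1=-\mathrm d\mu_j+\mathrm d\mu_j=0$. The remaining identities defining the Reeb fields are immediate.

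On $\mathcal D^{\rm C}=\ker\lambda\oplus\bigoplus_j\ker\beta_j$,
$$t\cdot\mathrm d\eta=t_1\mathrm d\lambda+\sum_j(t_j-t_1\mu_j)\,\mathrm d\beta_j .$$
This is nondegenerate if $t_1=1$ and $t_j>\max\mu_j$. So the structure is $k$-contact, and Remark 1.2 applies. If every $B_j$ is a circle, the forms $\eta^1,\eta^1+\eta^2,\dots,\eta^1+\eta^k$ are uniform. $\square$

**Theorem 2.2.** *For all $k\geq2$ and $n\geq1$, the manifold $\mathbb T^{n+k}\times S^n$ has a real-analytic uniform $k$-contact structure each of whose leaves is $\mathbb R^k$ or $S^1\times\mathbb R^{k-1}$. For every $k\geq 2$, the simply connected manifold $S^5\times(S^3)^{k+1}$ has a $k$-contact structure of symplectic type with the same property. In particular, the strong conjecture is false.*

*Proof.* For the first manifold, take the unit cotangent bundle $N=\mathbb T^{n+1}\times S^n$ of a flat torus, let $\mathbb T^2$ act by translations, and let every $B_j$ be a circle. For the second, take the unit cotangent bundle $N=S^3\times S^3\times S^5$ of $S^3\times S^3$, lift the two Hopf actions, and let $B_j=S^3$.

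Choose the coordinates of $v_2,\dots,v_k$ algebraically independent over $\mathbb Q$. The determinants of the pairs taken from $e_1,e_2,v_2,\dots,v_k$ are then linearly independent over $\mathbb Q$. Therefore these vectors are a basis of the group $G\subset\mathbb R^2$ that they generate. Moreover, two elements of $G$ with zero determinant are dependent over $\mathbb Z$. So $G$ meets each line through the origin in a group of rank at most one.

Let $\varphi_\tau$ be the flow of $\mathcal R$. The isotropy group of a point of $M$ lying over $x\in N$ is
$$\Gamma=\Big\{(\tau,m)\in\mathbb R\times\mathbb Z^{k-1}:\ \big(\textstyle\sum_j m_jv_j\big)\cdot\varphi_\tau(x)=x\Big\}.$$
The torus acts freely, so $\tau=0$ forces $\sum m_jv_j\in\mathbb Z^2$, and hence $m=0$. Thus the projection to $\tau$ embeds $\Gamma$ in the closed subgroup
$$C=\{\tau\in\mathbb R:\varphi_\tau(x)\in\mathbb T^2\cdot x\}.$$

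If $C\neq\mathbb R$, then $C$ is trivial or infinite cyclic. If $C=\mathbb R$, then $\varphi_\tau(x)=(\tau u)\cdot x$ for some nonzero $u\in\mathbb R^2$, and $(\tau,m)\mapsto\tau u$ embeds $\Gamma$ in $G\cap\mathbb Ru$. In both cases $\Gamma$ has rank at most one. The leaf is $\mathbb R^k/\Gamma$. $\square$

## 3. Conserved quantities and invariant tori

In Sections 3 and 4, $M$ is a closed connected manifold of dimension $k+2$ with an aperiodic stable structure $(\omega,\eta)$. We first find a normal form near the regular levels of a conserved function. We then modify $\eta$ so that $f$ is locally constant away from finitely many such regions.

**Proposition 3.1.** *Let $u$ be a conserved function and let $J$ be a compact interval of regular values of $u$. Each component of $u^{-1}(J)$ has a neighbourhood with coordinates $(\theta,s)\in\mathbb T^{k+1}\times I$ in which the levels of $u$ are the tori $\{s=\mathrm{const}\}$ and*
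$$\omega=\mathrm ds\wedge\kappa,\qquad \eta^\alpha=a^\alpha+A^\alpha(s)\,\kappa,\qquad (A^\alpha)'=f^\alpha. \tag{1}$$
*Here $\kappa$ and $a^\alpha$ are constant linear combinations of the $\mathrm d\theta^i$. The hyperplane $\ker\kappa\subset\mathbb R^{k+1}$ contains no nonzero integer vector, and every leaf in this neighbourhood is dense in its torus.*

*Proof.* Define $X$ by $i(X)\eta^\alpha=0$ and $i(X)\omega=\mathrm du$. It is tangent to the levels of $u$. It commutes with the $\mathcal R_\alpha$, since these preserve $\omega$, $\eta$ and $u$. So $\mathcal R_1,\dots,\mathcal R_k,X$ is a commuting frame on each regular level. The usual construction of angle coordinates gives a chart $(\theta,u)\in\mathbb T^{k+1}\times I$ with
$$\frac{\partial}{\partial\theta^i}=\sum_\alpha e^\alpha_i(u)\,\mathcal R_\alpha+e_i(u)\,X .$$
Consequently $\omega=\mathrm du\wedge\kappa_u$, where $\kappa_u=-\sum e_i(u)\,\mathrm d\theta^i\neq0$. The leaves are linear and tangent to $\ker\kappa_u$. By aperiodicity, $\ker\kappa_u$ contains no nonzero integer vector.

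Suppose that $\kappa_{u_0}$ and $\kappa_{u_1}$ are not proportional. They then take opposite signs on some integer vector. Some intermediate $\kappa_u$ vanishes on that vector, which is impossible. Hence $\kappa_u=h(u)\kappa$ for a fixed $\kappa$, and we define $s$ by $\mathrm ds=h(u)\,\mathrm du$.

The hyperplane $\ker\kappa$ is not rational, so the leaves are dense in the tori. In particular $f$ depends only on $s$. Write
$$\eta^\alpha=\sum_i e_i^\alpha(s)\,\mathrm d\theta^i+g^\alpha(\theta,s)\,\mathrm ds .$$
The equation $\mathrm d\eta^\alpha=f^\alpha\omega$ shows that $\partial g^\alpha/\partial\theta^i$ depends only on $s$. By periodicity it vanishes.

The matrix $(e^\alpha_i)$ has rank $k$, so a change $\theta\mapsto\theta+c(s)$ removes the terms $g^\alpha(s)\,\mathrm ds$. Integrating $\mathrm d\eta^\alpha=f^\alpha\omega$ in $s$ now gives (1). $\square$

**Definition 3.2.** A **regular torus** is a component $L$ of a regular level of a conserved function. We write $[\eta]_L\in\mathbb R^k\otimes H^1(L;\mathbb R)$ for the class of the closed form $\eta|_L$, and $P_L=\ker\kappa\subset H_1(L;\mathbb R)$.

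A coorientation of $L$ orients it, with the normal vector placed first. We then let $\kappa_L\in H^1(L;\mathbb R)$ be the class that vanishes on $P_L$ and satisfies
$$\big\langle\kappa_L\wedge[\eta^1]_L\wedge\dots\wedge[\eta^k]_L,\,[L]\big\rangle=1 .$$

The hyperplane $P_L$ is spanned by the asymptotic cycles of the Reeb flows on $L$, so it does not depend on the chart. The map $[\eta]_L\colon P_L\to\mathbb R^k$ is an isomorphism. If $s$ increases in the direction of the coorientation, the form $\kappa$ in (1) represents a positive multiple of $\kappa_L$.

A regular torus is the closure of any of its leaves. Hence two regular tori are either equal or disjoint.

The approximation argument in the next proof is due to Cieliebak and Volkov for $k=1$ [4].

**Proposition 3.3.** *Suppose that $f$ is not constant, and let $\varepsilon>0$. There are a stable structure $(\omega,\tilde\eta)$ with $|\tilde f-f|<\varepsilon$ and a nonempty finite family of regular tori with the following property. Each of the compact connected **blocks** obtained by cutting $M$ along these tori is of one of two types:*

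- *(I) a region $\mathbb T^{k+1}\times[s_0,s_1]$ on which $(\omega,\tilde\eta)$ has the form (1);*
- *(II) a block on which $\tilde f$ is constant.*

*Proof.* Fix $\alpha$ and put $u=f^\alpha$. By Sard's theorem, the critical values of $u$ form a compact nowhere dense set. Let $\mathcal S$ be the vector space of smooth functions $\sigma\colon\mathbb R\to\mathbb R$ that are locally constant near this set. The identity is a uniform limit on $u(M)$ of elements of $\mathcal S$: take smoothed step functions with small jumps at regular values.

The forms $\sigma(u)\omega$ are closed. The linear map $\Lambda(\sigma)=[\sigma(u)\omega]\in H^2(M;\mathbb R)$ is continuous in the uniform norm on $u(M)$, and $\Lambda(\mathrm{id})=[\mathrm d\eta^\alpha]=0$.

Fix elements of $\mathcal S$ whose images are a basis of the finite-dimensional space $\Lambda(\mathcal S)$. If $\sigma\in\mathcal S$ is close to the identity, then $\Lambda(\sigma)$ is small. Subtracting a small combination of the fixed elements, we obtain $\sigma_\alpha\in\mathcal S$ arbitrarily close to the identity with $\Lambda(\sigma_\alpha)=0$.

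The form $(\sigma_\alpha(u)-u)\omega$ is exact and $C^0$-small. By Hodge theory, $L^p$ elliptic estimates and the Sobolev embedding, it has a smooth $C^0$-small primitive $\delta^\alpha$. Put $\tilde\eta^\alpha=\eta^\alpha+\delta^\alpha$. For close enough approximations, $(\omega,\tilde\eta)$ is stable, and $\tilde f^\alpha=\sigma_\alpha(f^\alpha)$ defines a nonconstant map $\varepsilon$-close to $f$. The leaves have not changed, so Proposition 3.1 applies to the new structure.

Cover $f^\alpha(M)\cap\operatorname{supp}\sigma_\alpha'$ by finitely many disjoint compact intervals of regular values of $f^\alpha$, each of positive length. Let $Z_\alpha\subset M$ be the preimage of their union. Cut $M$ along all the boundary tori of all the $Z_\alpha$. There is at least one, because $\tilde f$ is not constant.

The interior of a block is either contained in some $Z_\alpha$ or disjoint from all of them. In the first case the block is of type (I), since every regular torus in $Z_\alpha$ is a component of a level of $f^\alpha$. In the second case $\mathrm d\tilde f=0$ on the block. $\square$

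## 4. Blocks on which $f$ is constant

We now show that blocks of type (II) have the same boundary behaviour as blocks of type (I). We begin with a three-dimensional statement, whose first assertion is essentially contained in [12]. Fibrations over tori then reduce the general case to dimensions three and two.

**Lemma 4.1.** *Let $(N,\lambda)$ be a compact connected contact three-manifold without closed Reeb orbits. Suppose that each boundary component has a collar $\mathbb T^2\times[0,\epsilon)$ on which $\lambda=a_i+s\kappa_i$, where $a_i,\kappa_i$ are constant combinations of $\mathrm d\theta^1,\mathrm d\theta^2$. Then $N\cong\mathbb T^2\times[0,1]$. Moreover, labelling the two ends by $i=0,1$, in $H^1(N;\mathbb R)$ we have*
$$a_1-a_0=c_0\kappa_0=-c_1\kappa_1\qquad\text{with } c_0,c_1>0. \tag{2}$$

*Proof.* By Theorem 1.5(1), $\partial N\neq\emptyset$. The contact condition gives $a_i\wedge\kappa_i\neq0$. The Reeb field is tangent to $\ker\kappa_i$ in the collar, so this line is irrational.

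For a dense set of values $s_i\in(0,\epsilon)$ we can write $a_i+s_i\kappa_i=T_ie_i$, with $T_i>0$ and $e_i$ a primitive integer covector. Choose such a value at each end. Choose angles $x,y\in\mathbb T^1$ there with $e_i=\mathrm dx$ and $\kappa_i=p\,\mathrm dx+q\,\mathrm dy$, $q>0$.

Remove the region $s<s_i$ and collapse the $y$-circles on $s=s_i$. This is a contact cut [13]. With $r^2=s-s_i$, the form becomes
$$(T_i+pr^2)\,\mathrm dx+qr^2\,\mathrm dy,$$
which is a smooth contact form on a solid torus. Its Reeb field is $T_i^{-1}\big(\partial_x-\frac pq\,\partial_y\big)$, with $p/q$ irrational. So the core $\gamma_i$ has period $T_i$, and all its iterates are nondegenerate and elliptic.

We obtain a closed contact manifold $Y$ whose only simple closed orbits are these cores. By Theorem 1.5(2), there are two of them and $N\cong\mathbb T^2\times[0,1]$.

Let $m_i\in H_1(N;\mathbb Z)$ be the class of the $y$-circle at the end $i$. Since $q>0$, it is the positive meridian of $\gamma_i$. Linking with $\gamma_0$ is a linear form on $H_1(N;\mathbb Q)$ with value $1$ on $m_0$ and $0$ on $m_1$. It therefore equals $e_1/e_1(m_0)$. Evaluating it on a longitude of $\gamma_1$ gives
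$$\operatorname{lk}(\gamma_0,\gamma_1)=1/e_1(m_0).$$

Let $\det$ be the integral determinant on $H^1(N;\mathbb R)$ with $\det(a_0,\kappa_0)>0$. Then $\det(e_0,w)=w(m_0)$ for every class $w$. By Theorem 1.5(3), the volume of $Y$ is $\det(T_0e_0,T_1e_1)$. That is,
$$\int_N\lambda\wedge\mathrm d\lambda-s_0\det(a_0,\kappa_0)-s_1|\det(a_1,\kappa_1)|=\det(a_0+s_0\kappa_0,\ a_1+s_1\kappa_1).$$

This holds for a dense set of small pairs $(s_0,s_1)$, so it is a polynomial identity. The coefficient of $s_0$ gives $\det(a_1-a_0,\kappa_0)=0$, and hence $a_1-a_0=c_0\kappa_0$. The constant term gives
$$c_0\det(a_0,\kappa_0)=\int_N\lambda\wedge\mathrm d\lambda>0,$$
so $c_0>0$. Exchanging the two ends completes the proof of (2). $\square$

In the rest of this section, $B$ is either $M$ itself or a block bounded by regular tori, and $f$ is constant on $B$. Near $\partial B$ we use the coordinates (1). The next lemma is Tischler's argument [18], which is also used in [7] for closed uniform structures.

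**Lemma 4.2.** *Suppose that $\zeta^1,\dots,\zeta^r$ are closed one-forms on $B$ that are independent along the leaves, and that near $\partial B$ they are constant combinations of the $\mathrm d\theta^i$. Any rational classes sufficiently close to the $[\zeta^j]$ have representatives $\beta^j$, $C^0$-close to the $\zeta^j$, with the same properties. There is a fibre bundle $\pi\colon B\to\mathbb T^r$ with connected fibres tangent to $\bigcap_j\ker\beta^j$. It restricts to a fibre bundle on each component of $\partial B$.*

*Proof.* Choose closed forms representing a basis of $H^1(B;\mathbb R)$. After subtracting exact forms, they are constant combinations of the $\mathrm d\theta^i$ near $\partial B$. Adding small combinations of them to the $\zeta^j$ gives the $\beta^j$.

Integer multiples of the $\beta^j$ define a map $B\to\mathbb T^r$. The leaves through boundary points lie in $\partial B$, so this map and its restriction to $\partial B$ are submersions. By Ehresmann's theorem they are fibre bundles. Lifting the map to a finite cover of $\mathbb T^r$ makes the fibres connected. $\square$

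**Proposition 4.3.** *Let $B$ be as above.*

1. *If $\partial B=\emptyset$, then $f=0$ and $B$ is a $\mathbb T^2$-bundle over $\mathbb T^k$.*
2. *Otherwise $\partial B$ has two components $L_0,L_1$, and both inclusions $L_i\hookrightarrow B$ are homotopy equivalences. Coorient $L_0$ inwards and $L_1$ outwards. Then, in the cohomology of $B$,*
$$\kappa_{L_1}=\kappa_{L_0},\qquad [\eta]_{L_1}-[\eta]_{L_0}=c\,f\otimes\kappa_{L_0}\quad\text{with } c>0. \tag{3}$$

*Proof.* In part (2), it is enough to prove the topological assertion, the second equation in (3), and $P_{L_0}=P_{L_1}$. Indeed, the oriented tori $L_0$ and $L_1$ are homologous. Adding multiples of $\kappa_{L_0}$ to the $[\eta^\alpha]$ does not change the normalisation in Definition 3.2. The first equation in (3) then follows.

*The case $f\neq0$.* After a constant linear change, $\mathrm d\eta^1=\omega$ and $\eta^2,\dots,\eta^k$ are closed on $B$. Apply Lemma 4.2 to these $k-1$ forms, and let $N$ be a fibre. If $k=1$, take $N=B$.

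The forms $\eta^1,\beta^2,\dots,\beta^k$ are a coframe along the leaves. So $N$ is transverse to the leaves, and meets them in a line field on which $\eta^1\neq0$. Therefore $\lambda=\eta^1|_N$ is a contact form whose Reeb orbits lie in leaves. By aperiodicity, none of them is closed.

Near $\partial B$, the fibre $N$ is a union of linear two-tori times an interval. By (1), $\lambda$ has the form required in Lemma 4.1. Hence $N\cong\mathbb T^2\times[0,1]$ and (2) holds. In particular $\partial B\neq\emptyset$, and $\partial B$ has one or two components.

Suppose that $\partial B$ is connected. Use a connection for $\pi$ that has constant coefficients near $\partial B$. Parallel transport along a suitable loop gives a diffeomorphism of $N$ that exchanges the two ends by translations. Its action on $H^1(N;\mathbb R)$ exchanges $a_0$ and $a_1$, which are independent by (2). Its $(-1)$-eigenspace is therefore the line spanned by $\kappa_0$. This line must be rational, which contradicts the irrationality of $\ker\kappa_0$.

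So there are two components $L_0,L_1$, each containing one end of $N$. The inclusion $L_i\hookrightarrow B$ is a map of bundles over $\mathbb T^{k-1}$ and a homotopy equivalence on fibres. Hence it is a homotopy equivalence.

Put $V=H_1(B;\mathbb R)$. The classes $[\eta^\alpha]_{L_i}$ with $\alpha\geq2$ do not depend on $i$, since these forms are closed. Let
$$w=[\eta^1]_{L_1}-[\eta^1]_{L_0}\in V^*.$$
By (2), on the plane $H=H_1(N;\mathbb R)=\bigcap_\alpha\ker[\beta^\alpha]\subset V$ the class $w$ is a positive multiple of $\kappa_{L_0}$, and also of $\kappa_{L_1}$. In particular, the two-forms $w\wedge\kappa_{L_i}$ vanish on $H$.

As the rational classes $[\beta^\alpha]$ vary, the planes $H$ fill a dense subset of an open set in the Grassmannian of $V$. Thus $w\wedge\kappa_{L_i}=0$ on all of $V$. It follows that $w=c\,\kappa_{L_0}$ with $c>0$, and that $P_{L_0}=\ker w=P_{L_1}$. Undoing the linear change gives (3).

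*The case $f=0$.* Apply Lemma 4.2 to all the forms $\eta^\alpha$. The fibre $\Sigma$ is a compact connected surface transverse to the leaves, and each leaf covers $\mathbb T^k$. The holonomy is an action of $\mathbb Z^k$ on $\Sigma$ preserving the area form $\omega|_\Sigma$. It is free, because the leaves are simply connected.

By Fuller's theorem, $\chi(\Sigma)=0$. If $\partial B=\emptyset$, then $\Sigma$ is a torus, which proves (1).

Otherwise $\Sigma$ is an annulus. An orientation-preserving diffeomorphism exchanging its ends has Lefschetz number $2$, so no element of $\mathbb Z^k$ exchanges them. As before, $\partial B=L_0\sqcup L_1$ and the inclusions are homotopy equivalences. Also $[\eta]_{L_0}=[\eta]_{L_1}$, since $\eta$ is closed.

The leaf space of the universal cover of $B$ is the strip $\tilde\Sigma$. An element $g\in\pi_1(B)=\mathbb Z^{k+1}$ acts on it as a lift of a holonomy map. Let $z$ generate $\pi_1(\Sigma)$. By (1), the translation number of $g$ on the boundary line corresponding to $L_i$ is $\kappa_{L_i}(g)/\kappa_{L_i}(z)$.

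If the two numbers differed for some $g$, then $g$ would not be a multiple of $z$. The Poincaré–Birkhoff theorem would then give a periodic point of a nontrivial element of $\mathbb Z^k$, contradicting freeness. Hence $\kappa_{L_0}$ and $\kappa_{L_1}$ are proportional, that is, $P_{L_0}=P_{L_1}$. $\square$

## 5. The weak conjecture in codimension two

We now follow the classes $[\eta]_L$ and $\kappa_L$ through the successive blocks. This gives the classification theorem, and the weak conjecture follows from it.

**Theorem 5.1.** *Let $M$ be a closed connected manifold of dimension $k+2$ with an aperiodic stable structure $(\omega,\eta)$. Then one of the following holds:*

1. *all the $\eta^\alpha$ are closed, and $M$ is a $\mathbb T^2$-bundle over $\mathbb T^k$;*
2. *$f$ is not constant, and $M$ is homotopy equivalent to $\mathbb T^{k+2}$.*

*In both cases, for every $t\in\mathbb R^k$ the form $t\cdot\mathrm d\eta$ vanishes at some point.*

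*Proof.* If $f$ is constant, Proposition 4.3(1) gives the first alternative, and the last assertion is trivial.

Suppose that $f$ is not constant, and replace $\eta$ by the forms of Proposition 3.3. If we are given a $t$ for which $t\cdot f$ vanishes nowhere, we may assume $t\cdot f>0$, and we choose $\varepsilon$ so small that this remains true.

Every block has two boundary components. Since $M$ is connected, the blocks form a cycle $B_1,\dots,B_m$, with $B_j$ running from $L_{j-1}$ to $L_j$ and $L_m=L_0$. Coorient the tori along this cycle. Both boundary inclusions of each block are homotopy equivalences. In the cohomology of $B_j$,
$$\kappa_{L_j}=\kappa_{L_{j-1}},\qquad [\eta]_{L_j}-[\eta]_{L_{j-1}}=w_j\otimes\kappa_{L_{j-1}}. \tag{4}$$
For a block of type (I), this follows from (1), and $w_j$ is a positive multiple of $\int_{s_0}^{s_1}f\,\mathrm ds$. For a block of type (II), it is (3), and $w_j$ is a positive multiple of $f|_{B_j}$.

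Thus $M$ is homotopy equivalent to the mapping torus of a self-equivalence of $L_0$. Let $\Psi\in\mathrm{GL}_{k+1}(\mathbb Z)$ be its action on $H_1(L_0;\mathbb Z)$. By (4), $\Psi$ preserves $P_{L_0}$ and the isomorphism $[\eta]_{L_0}\colon P_{L_0}\to\mathbb R^k$. So $\Psi$ is the identity on $P_{L_0}$.

The fixed space of $\Psi$ is rational and contains an irrational hyperplane. Hence $\Psi=\mathrm{Id}$. Since $L_0$ is a torus, the self-equivalence is homotopic to the identity, and $M\simeq\mathbb T^{k+2}$.

Finally, add the equations (4) around the cycle. As $\Psi=\mathrm{Id}$, we get $\sum_jw_j=0$. If $t\cdot f>0$ everywhere, then $t\cdot w_j>0$ for every $j$, which is a contradiction. $\square$

**Corollary 5.2.** *For every $k$, a $k$-contact structure of symplectic type on a closed manifold of dimension $k+2$ has a leaf $\mathbb T^l\times\mathbb R^{k-l}$ with $l\geq1$. That is, the weak conjecture holds in codimension two.*

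*Proof.* The pair $(\mathrm d\eta^1,\eta)$ is a stable structure, and $\mathrm d\eta^1$ vanishes nowhere. By Theorem 5.1, applied to a connected component, it is not aperiodic. $\square$

By Theorem 2.2 with $n=1$, the bound $l\geq1$ cannot be improved for any $k$.

**Corollary 5.3.** *A closed connected orientable $k$-contact manifold of dimension $k+2$ has a leaf that is not a plane, unless it is homotopy equivalent to $\mathbb T^{k+2}$.*

*Proof.* By Proposition 1.4, Theorem 5.1 applies with $f$ nowhere zero. This excludes the first alternative. $\square$

## 6. Examples

The first example is the smallest case of Theorem 2.2. The second shows that both alternatives of Theorem 5.1 occur. The third shows that Corollary 5.2 does not reduce to the uniform case.

### 6.1 The four-torus

Take $x,y,s\in\mathbb T^1$ and $z\in\mathbb R/2\pi\mathbb Z$. Let $v^1,v^2$ be algebraically independent, and put
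$$\eta^1=\cos z\,(\mathrm dx-v^1\mathrm ds)+\sin z\,(\mathrm dy-v^2\mathrm ds),\qquad \eta^2=\eta^1+\mathrm ds .$$
This is a uniform $2$-contact structure. Its leaves lie in the tori $\{z=\mathrm{const}\}$. There they are spanned by $(\cos z,\sin z,0)$ and $(v^1,v^2,1)$. The second vector generates a dense line in the three-torus, so no leaf is compact.

### 6.2 Aperiodic structures

Let $k\geq2$. Choose a constant coframe $\kappa,a^1,\dots,a^k$ on $\mathbb T^{k+1}$ such that the coefficients of $\kappa$ are independent over $\mathbb Q$. With
$$A(s)=(\cos2\pi s,\sin2\pi s,0,\dots,0),$$
formula (1) defines an aperiodic $k$-contact structure on $\mathbb T^{k+2}$. So the exception in Corollary 5.3 is necessary, as is the hypothesis of symplectic type in Corollary 5.2.

Now let $1,b_1,\dots,b_k$ be independent over $\mathbb Q$. The maps
$$(x,y)\mapsto(x+b_1,\,y+x),\qquad (x,y)\mapsto(x,\,y+b_j)\quad(j\geq2)$$
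generate a free area-preserving action of $\mathbb Z^k$ on $\mathbb T^2$. Its suspension carries an aperiodic stable structure with closed forms $\eta^\alpha$. Its fundamental group is not abelian.

### 6.3 A five-manifold with no uniform structure

Let $M$ be the quotient of $(\mathbb C^2/\mathbb Z[\mathrm i]^2)\times\mathbb R$ by $(z_1,z_3,s)\mapsto(-z_1,-z_3,s+\pi)$. For $\nu=1,3$, the forms $\zeta_\nu=e^{\mathrm i\nu s}\mathrm dz_\nu$ and $\zeta_{-\nu}=\bar\zeta_\nu$ descend to $M$. Summing over $\nu\in\{\pm1,\pm3\}$, define real forms by
$$\eta^1=\sum_\nu\zeta_\nu,\qquad \eta^2\pm\mathrm i\eta^3=e^{\pm2\mathrm is}\sum_\nu\frac{\nu}{\nu\pm2}\,\zeta_\nu .$$
Then $\mathrm d\eta^2=\cos2s\;\mathrm d\eta^1$ and $\mathrm d\eta^3=\sin2s\;\mathrm d\eta^1$.

The functions $1$, $\nu$, $\nu/(\nu+2)$ and $\nu/(\nu-2)$ are linearly independent on these four values of $\nu$. Indeed, multiplying them by $\nu^2-4$ gives a basis of the polynomials of degree at most three. Hence $\eta^1\wedge\eta^2\wedge\eta^3\wedge\mathrm d\eta^1\neq0$. By Remark 1.2, $M$ has a $3$-contact structure of symplectic type.

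A uniform $3$-contact structure would give two pointwise independent closed one-forms, and so $b_1(M)\geq2$. But $b_1(M)=1$.

## Conclusions

### Summary of contributions

- The strong generalised Weinstein conjecture fails for every $k\geq2$ and every even codimension. It also fails on simply connected manifolds (Theorem 2.2).
- An aperiodic stable structure of codimension two exists only on a $\mathbb T^2$-bundle over $\mathbb T^k$ or on a homotopy torus (Theorem 5.1).
- The weak conjecture holds in codimension two for every $k$, and its conclusion is sharp (Corollary 5.2).

### Further research

- The weak conjecture remains open in codimension at least four. It would be useful to know whether it follows from the classical conjecture without the assumption of uniformity.
- The counterexamples of codimension two given here live on tori. We do not know which closed $(k+2)$-manifolds carry a $k$-contact structure without compact leaves.
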